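\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}\setlist[enumerate]{label=(\arabic*)}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rk}[lemma]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{coro*}{Corollary}
\newtheorem*{notation*}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
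\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\mathrm{GL}}

\title{Non-liftable Artin--Schelter regular algebras and Murphy's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct, in every characteristic $p$, noetherian Koszul Artin--Schelter regular algebras which lift neither modulo $p^2$ nor to characteristic $0$, even as ungraded algebras. More generally, every singularity of finite type over $\Z$ occurs, up to smooth factors, in the deformation space of such an algebra. The proof has two parts. We show that after a general cocycle twist, a multigrading extends to all graded deformations. We then compute the multigraded deformations of an algebra attached to a configuration of points and lines in the plane.
\end{abstract}

\tableofcontents

\section{Introduction}

Artin--Schelter regular algebras \cite{AS} are the noncommutative counterparts of polynomial rings, and serve as homogeneous coordinate rings of noncommutative projective spaces. In dimension $3$, those generated in degree one were classified in \cite{AS,ATV}. In higher dimension, one studies the scheme which parametrizes their defining relations \cite{Ko,PP}. Several of its components are known explicitly: see \cite{Py,BI} in dimension $4$ and \cite{MPS} in arbitrary dimension. Familiar examples, such as skew polynomial rings and quantum matrices, come in smooth families over $\Z$. In particular they lift from characteristic $p$ to characteristic $0$.

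Projective varieties are much less well behaved. Serre \cite{Se} found smooth ones with no lift to characteristic $0$. Vakil \cite{Va} showed that many moduli spaces satisfy \emph{Murphy's law}: up to smooth factors, they have every singularity of finite type over $\Z$. Jelisiejew \cite{Je} proved a version of this for finite commutative algebras. These pathologies are carried by equations imposed on a polynomial ring, and Artin--Schelter regularity is meant to single out the algebras in which no such equation has been imposed. One may therefore ask whether regular algebras always lift, and whether regularity restricts the singularities of their moduli. We are not aware of an earlier example of a non-liftable regular algebra.

We answer both questions in the negative, within the class of algebras closest to polynomial rings.

\begin{notation*}
Let $k$ be an algebraically closed field. Put $\Lambda=W(k)$ if $k$ has positive characteristic, and $\Lambda=k$ otherwise. A \emph{test ring} is an Artinian local $\Lambda$-algebra with residue field $k$.

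A connected graded $k$-algebra $A$ is \emph{Artin--Schelter regular} if it has finite global dimension and polynomial growth, and $\operatorname{Ext}^*_A(k,A)$ is one-dimensional. A \emph{quantum polynomial ring} in $n$ variables is a noetherian Koszul Artin--Schelter regular domain with Hilbert series $(1-t)^{-n}$. We write $\OO_A$ for the complete local $\Lambda$-algebra which parametrizes the deformations of its quadratic relations (Definition~\ref{def:def}).

If $Y$ is a scheme of finite type over $\Z$ and $y\in Y(k)$, we write $\widehat\OO_{Y,y}$ for the completed local ring of $Y\otimes_\Z\Lambda$ at $y$.
\end{notation*}

\begin{mainthm}[Theorem~\ref{thm:final}]
Let $Y$ be a scheme of finite type over $\Z$ and let $y\in Y(k)$. There is a quantum polynomial ring $A$ over $k$, which is an iterated Ore extension of $k$, with the following properties.
\begin{enumerate}
\item For some $a,b\geq0$, there is an isomorphism of $\Lambda$-algebras
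$$\OO_A[[u_1,\dots,u_a]]\simeq\widehat\OO_{Y,y}[[v_1,\dots,v_b]].$$
\item For a test ring $R$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $y$ lifts to $Y(R)$;
\item $A$ lifts to a flat graded $R$-algebra;
\item $A$ lifts to a flat associative $R$-algebra.
\end{enumerate}
\end{enumerate}
\end{mainthm}

Taking for $Y$ the spectrum of $\Z/p^m$, of $\Z[t]/(t^2-p)$ or of $\Z[t]/(t^2)$ gives the following.

\begin{coro*}
\begin{enumerate}
\item In characteristic $p$, for every $m\geq1$, some quantum polynomial ring lifts to $W_m(k)$ but to no noetherian local ring with residue field $k$ in which $p^m\neq0$.
\item In characteristic $p$, some quantum polynomial ring lifts to $W(k)[\sqrt p]$ but not to $W_2(k)$.
\item In characteristic $0$, some quantum polynomial ring has a generically non-reduced deformation space.
\end{enumerate}
\end{coro*}

The algebras are explicit, up to a general choice of scalars. We have not tried to minimize the number of variables. Example~\ref{ex:fano} is a non-liftable algebra in $83$ variables.

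\paragraph{Strategy of proof.}
To a configuration $c$ of points and lines in $\mathbb P^2$ we attach a quantum polynomial ring $B=B(c)$, graded by a lattice $\Gamma$ of large rank. We let $A=B^\sigma$ be the twist of $B$ by a general bimultiplicative map $\sigma\colon\Gamma\times\Gamma\to k^\times$. There is a chain of deformation functors
$$\Conf_c\times\Tw_\sigma\longrightarrow\Def_A^\Gamma\longrightarrow\Def_A,$$
in which:
\begin{enumerate}
\item $\Conf_c$ parametrizes the lifts of $c$, and $\Tw_\sigma$, which is formally smooth, parametrizes the lifts of $\sigma$;
\item $\Def^\Gamma_A$ parametrizes the $\Gamma$-homogeneous deformations of the relations of $A$;
\item $\Def_A$ parametrizes all deformations of these relations.
\end{enumerate}
We prove that both maps are unobstructed, once linear changes of variables are allowed. The twist has no effect on homogeneous deformations, and its role is to eliminate all the others. The Main Theorem then follows from Mn\"ev's universality theorem, which was also Vakil's starting point.

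Section~\ref{sec:grading} treats the second map and Section~\ref{sec:config} the first. Section~\ref{sec:final} combines them.

\subsection{Deformations of gradings: statement of results}

The first-order deformations of a $\Gamma$-graded quadratic algebra $A$ are governed by a $\Gamma$-graded vector space $H^2(A)$. Write $|\gamma|\in\Z$ for the total degree of $\gamma\in\Gamma$.

\begin{thmx}[Propositions~\ref{prop:grading} and~\ref{prop:ungraded}]\label{thmA}
Suppose that $H^2(A)_\gamma=0$ for all $\gamma\neq0$ with $|\gamma|\leq0$. Then every deformation of the relations of $A$ is $\Gamma$-homogeneous after a linear change of variables. Moreover, if $A$ has a flat lift to a test ring $R$ as an ungraded algebra, then $\Def_A(R)\neq\emptyset$.
\end{thmx}

A $\Gamma$-grading is an action of a torus, so this is a statement of equivariant deformation theory in the tradition of Pinkham \cite{Pi} and Rim \cite{Ri}. Zdanowicz \cite{Zd}, for vector bundles, and Sotto \cite{So}, for varieties, prove non-liftability through criteria of the same kind, in which the group acts trivially on first-order deformations. For tori and quadratic algebras we give a direct proof.

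The hypothesis can be forced by twisting.

\begin{thmx}[Proposition~\ref{prop:twist}]\label{thmB}
Suppose that a $\Gamma$-graded quadratic algebra $B$ degenerates to a commutative polynomial ring, and that four of its generators have linearly independent degrees. Then a general twist $B^\sigma$ satisfies the hypothesis of Theorem~\ref{thmA}.
\end{thmx}

The underlying computation for skew polynomial rings is classical; see \cite{Wa,MPS}.

\subsection{Algebras attached to configurations: statement of results}

We encode $c$ in a multigraded vector space $M$ with commuting operators $\delta_j$. Multigraded linear algebra was used in a similar way by Payne \cite{Pa} for toric vector bundles. The algebra $B(c)$ is generated by $M$ and by variables $y_j,z_j$, and its only non-zero commutators of generators are
$$[y_j,m]=z_j\,\delta_j(m),\qquad m\in M.$$

\begin{thmx}[Proposition~\ref{prop:homog}]
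If $c$ is admissible, every $\Gamma$-homogeneous deformation of $B(c)$ is isomorphic to a twist of the algebra attached to a lift of $c$.
\end{thmx}

Admissibility (Definition~\ref{def:config}) can always be achieved by adding general points and lines.

\section{Quadratic algebras, twists and deformations of gradings}\label{sec:grading}

After recalling how quadratic relations deform, we prove Theorem~\ref{thmA} in Section~\ref{sec:criterion} and Theorem~\ref{thmB} in Section~\ref{sec:twists}.

\subsection{Preliminaries}

We write $\m$ for the maximal ideal of a test ring $R$. A \emph{small extension} is a surjection $R\to R'=R/I$ with $\m I=0$. If $F$ is a flat $R$-module, we identify $IF$ with $I\otimes_k(F/\m F)$. A map of functors $\mathcal F\to\mathcal G$ on test rings is \emph{unobstructed} if
$$\mathcal F(R)\longrightarrow\mathcal F(R')\times_{\mathcal G(R')}\mathcal G(R)$$
is surjective for every small extension. For a vector space $X$ with a chosen basis, $X_R$ denotes the free $R$-module on that basis.

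Let $X$ have basis $x_1,\dots,x_n$, let $E\subset X^{\otimes2}$ be a subspace, and let $A=T(X)/(E)$.

\begin{defi}\label{def:def}
Let $\Def_A(R)$ be the set of direct summands $E_R\subset X_R^{\otimes2}$ lifting $E$ such that the degree $3$ part of $A_R=T(X_R)/(E_R)$ is a free $R$-module.
\end{defi}

This degree $3$ part is the cokernel of the difference map
\begin{equation}\label{eq:syz}
(X_R\otimes E_R)\oplus(E_R\otimes X_R)\longrightarrow X_R^{\otimes3}.
\end{equation}
Its freeness is expressed by the vanishing of minors. Hence $\Def_A$ is pro-represented by a quotient $\OO_A$ of a completed local ring of a Grassmannian. The formal group $\widehat\GL(R)=\ker(\GL(X_R)\to\GL(X))$ acts on $\Def_A$.

Over $k$, the kernel of \eqref{eq:syz} is the space of syzygies
$$Z=(X\otimes E)\cap(E\otimes X).$$
The cokernel of \eqref{eq:syz} is free if and only if every element of $Z$ lifts to the kernel. In that case the kernel is free and commutes with base change.

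\begin{rk}
For Koszul algebras, freeness in degree $3$ implies freeness in all degrees \cite[Chapter~6]{PP}. We do not use this. For our algebras it is a consequence of Theorem~\ref{thm:smooth}.
\end{rk}

Consider the complex, familiar from \cite{BG},
$$\Hom(X,A)\xrightarrow{\ d^1\ }\Hom(E,A)\xrightarrow{\ d^2\ }\Hom(Z,A),$$
where $d^1\psi=\psi\otimes1+1\otimes\psi$ and $d^2\varphi=1\otimes\varphi-\varphi\otimes1$, each followed by multiplication in $A$. We put $H^2(A)=\ker d^2/\operatorname{im}d^1$.

\paragraph{Gradings.}
Let $\Gamma$ be a free abelian group of finite rank with a homomorphism $|\cdot|\colon\Gamma\to\Z$. We say that $A$ is \emph{$\Gamma$-graded} if each $x_i$ has a degree in $\Gamma$ with $|\deg x_i|=1$, and $E$ is homogeneous. The above complex is then $\Gamma$-graded, and so is $H^2(A)$. We write $\Def_A^\Gamma\subset\Def_A$ for the subfunctor of homogeneous $E_R$.

\paragraph{Twists.}
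Let $C$ be a $\Gamma$-graded algebra over a commutative ring $R$, and let $\tau\colon\Gamma\times\Gamma\to R^\times$ be bimultiplicative. The \emph{twist} $C^\tau$ \cite{AST} is the module $C$ with the product
$$f*g=\tau(\deg f,\deg g)\,fg.$$
If $C$ is quadratic, so is $C^\tau$. Its relations are obtained from those of $C$ by applying $x_i\otimes x_j\mapsto\tau(\deg x_i,\deg x_j)^{-1}x_i\otimes x_j$. We have $(C^\tau)^{\tau'}=C^{\tau\tau'}$, and twisting commutes with homogeneous changes of variables.

\subsection{Conditions for a grading to deform}\label{sec:criterion}

The inhomogeneous part of a deformation is a cocycle at the first order where it appears. This gives the following criterion.

\begin{prop}\label{prop:grading}
Let $A$ be a $\Gamma$-graded quadratic algebra with $H^2(A)_\gamma=0$ for all $\gamma\neq0$ such that $|\gamma|=0$. Let $R\to R'=R/I$ be a small extension, and let $E_R\in\Def_A(R)$ have homogeneous reduction $E_{R'}$. Then $gE_R$ is homogeneous for some $g\in1+I\otimes\End(X)$.
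\end{prop}

\begin{proof}
Choose a homogeneous basis $(r)$ of $E$. Lift it to a homogeneous basis $(r')$ of $E_{R'}$, and then to a basis $(\tilde r)$ of $E_R$. Write
$$\tilde r=\tilde r_0+u(r),$$
where $\tilde r_0$ is the component of degree $\deg r$, so that $u(r)\in I\otimes X^{\otimes2}$. The map $u$ induces $\varphi\in I\otimes\Hom(E,A_2)$, with no component of degree $0\in\Gamma$.

We claim that $d^2\varphi=0$. Let $\omega\in Z$ be homogeneous. It lifts to a homogeneous identity
$$\sum c_{i,r}\,x_i\otimes r'-\sum c'_{i,r}\,r'\otimes x_i=0$$
over $R'$. Lift the non-zero coefficients to $R$ and replace each $r'$ by $\tilde r$. The left-hand side becomes an element of $I\otimes X^{\otimes3}$ which vanishes in $(A_R)_3$. As $(A_R)_3$ is free, it vanishes in $I\otimes A_3$. The sum of its components of degree different from $\deg\omega$ is $(1\otimes u-u\otimes1)(\omega)$. This proves the claim.

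By assumption, $\varphi=d^1\psi$ for some $\psi\in I\otimes\End(X)$. Put $g=1-\psi$. Then
$$g\tilde r=\tilde r_0+u(r)-(\psi\otimes1+1\otimes\psi)(r)\in\tilde r_0+I\otimes E.$$
Since $I\otimes E=I\cdot gE_R$, the homogeneous elements $\tilde r_0$ belong to $gE_R$. They generate it by Nakayama's lemma.
\end{proof}

A filtered version of this argument deals with ungraded lifts.

\begin{prop}\label{prop:ungraded}
Let $A$ be a quadratic algebra such that $H^2(A)$ vanishes in negative total degrees. If there is a flat algebra $\mathcal A$ over a test ring $R$ with $\mathcal A\otimes_Rk\simeq A$, then $\Def_A(R)\neq\emptyset$.
\end{prop}

\begin{proof}
Fix a basis $(r)$ of $E$. Any lifts of the $x_i$ give a surjection $T(X_R)\to\mathcal A$, because $\m$ is nilpotent. By flatness, its kernel $K$ commutes with base change. So the elements $r$ have lifts $\tilde r\in K$, and any such lifts generate $K$. Call the presentation \emph{good} if the $\tilde r$ can be chosen in $T^{\geq2}(X_R)$.

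\emph{Step 1: syzygies lift in a good presentation.} An element $\omega\in Z$ is an identity $\sum c_{i,r}\,x_ir-\sum c'_{i,r}\,rx_i=0$ in $T(X)$. Lift the coefficients and replace $r$ by $\tilde r$. We get an element of $T^{\geq3}(X_R)$ lying in $K\cap\m T(X_R)=\m K$. Write it as a combination, with coefficients in $\m$, of elements $f\tilde rg$, where $f$ and $g$ are words. The quadratic parts of the $\tilde r$ are linearly independent over $R$, so no term with $f=g=1$ occurs. We have thus obtained an identity
\begin{equation}\label{eq:lifted}
\sum_{\deg f+\deg g\geq1}c_{f,r,g}\;f\tilde rg=0
\end{equation}
whose coefficients reduce modulo $\m$ to those of $\omega$.

Let $E_R$ be the span of the quadratic parts of the $\tilde r$. The cubic part of \eqref{eq:lifted} lifts $\omega$ to the kernel of \eqref{eq:syz}. Hence $E_R\in\Def_A(R)$.

\emph{Step 2: good presentations exist.} We use induction on the length of $R$. Let $R\to R'=R/I$ be a small extension. Lift the generators and relations of a good presentation of $\mathcal A\otimes R'$. The part $u(r)$ of $\tilde r$ of degree at most $1$ lies in $I\otimes A_{\leq1}$.

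For $\omega\in Z$, take the identity \eqref{eq:lifted} over $R'$ and lift its coefficients to $R$. Its left-hand side becomes an element of $K\cap IT(X_R)=I\otimes(E)$. Since $\m I=0$, the part of degree at most $2$ of this element is $(1\otimes u-u\otimes1)(\omega)$. The ideal $(E)$ is graded, so $d^2u=0$.

By assumption, $u=d^1\psi$ with $\psi\in I\otimes\Hom(X,k)$. The substitution $x\mapsto x-\psi(x)$ transforms $\tilde r$ into $\tilde r-u(r)$. It therefore gives a good presentation.
\end{proof}

\subsection{General twists}\label{sec:twists}

\begin{defi}
A $\Gamma$-graded quadratic algebra $B=T(X)/(E)$ \emph{degenerates to a polynomial ring} if there is a $\Gamma$-graded quadratic $k[h]$-algebra on the same generators, free over $k[h]$, whose fibre at $0$ is $\Sym X$ and whose other closed fibres are isomorphic to $B$ as $\Gamma$-graded algebras.
\end{defi}

\begin{prop}\label{prop:twist}
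Suppose that $B$ degenerates to a polynomial ring, and that four of the $\deg x_i$ are linearly independent. Then, for $\sigma$ in a dense open subset of the torus $\Hom(\Gamma\otimes\Gamma,k^\times)$, we have $H^2(B^\sigma)_\gamma=0$ for all $\gamma\neq0$ with $|\gamma|\leq0$.
\end{prop}

\begin{proof}
Twist the degeneration by $\sigma$. Its relations and syzygies are free over $k[h]$ and commute with base change. In a fixed degree $\gamma$, the maps $d^1,d^2$ thus form a complex of finite free $k[h]$-modules. If it is exact in the middle at $h=0$, the same holds for general $h$. So we may assume that $B=\Sym X$.

Then $B^\sigma$ is graded by $\Z^n$, with $\deg x_i=e_i$. We pull back $\sigma$ along the natural map $\Z^n\to\Gamma$. A weight $w\in\Z^n$ occurs in $\Hom(E,B)$ only if $w+e_i+e_j\geq0$ for some $i\neq j$. Finitely many such weights have total degree at most $0$. Fix one whose image $\gamma\in\Gamma$ is non-zero, and put
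$$\kappa_l=\sigma(e_l,w)-\sigma(w,e_l).$$
By the hypothesis on degrees, there is $l\notin\{i,j\}$ such that $\deg x_l$ and $\gamma$ are linearly independent. For this index, $w_l\geq0$, and $\kappa_l\neq0$ for general $\sigma$. It suffices to show that these two conditions force $H^2(B^\sigma)_w=0$.

Use the twisted product of $T(X)$ to identify the relations and syzygies of $B^\sigma$ with those of $B$, namely with $\bigwedge^2X$ and $\bigwedge^3X$. On cochains of weight $w$, the twist then rescales left multiplication by $x_a$ by $\sigma(e_a,w)$, and right multiplication by $\sigma(w,e_a)$. Write
$$\psi(x_a)=\psi_a\,x^{w+e_a},\qquad\varphi(x_a\wedge x_b)=\varphi_{ab}\,x^{w+e_a+e_b},$$
where a coefficient must be zero if the exponent has a negative entry. The differentials become
$$(d^1\psi)_{ab}=\kappa_a\psi_b-\kappa_b\psi_a,\qquad(d^2\varphi)_{abc}=\kappa_a\varphi_{bc}+\kappa_b\varphi_{ca}+\kappa_c\varphi_{ab}.$$
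Given a cocycle $\varphi$, set $\psi_b=\varphi_{lb}/\kappa_l$. This is allowed, because $w+e_l+e_b\geq0$ and $w_l\geq0$ imply $w+e_b\geq0$. The equations $(d^2\varphi)_{lab}=0$ say that $d^1\psi=\varphi$.
\end{proof}

\section{A study of the algebras attached to plane configurations}\label{sec:config}

We now construct $B(c)$ and determine its homogeneous deformations. The Jacobi identity reduces this to linear algebra on the module $M$, which is carried out in Section~\ref{sec:rigid}.

\subsection{Construction}

Let $V=k^3$.

\begin{defi}\label{def:config}
A \emph{configuration} $c$ consists of two finite families of non-zero, pairwise non-proportional elements: \emph{points} $a_s\in V$ for $s\in P$, and \emph{lines} $b_t\in V^*$ for $t\in L$. We write
$$N=\{(s,t)\in P\times L:\ b_t(a_s)\neq0\}.$$
The configuration is \emph{admissible} if it contains five points no three of which are collinear, and four lines no three of which are concurrent.

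Let $\Conf_c(R)$ be the set of families of lifts $\tilde a_s\in V_R$, $\tilde b_t\in V_R^*$ with $\tilde b_t(\tilde a_s)=0$ for all $(s,t)\notin N$.
\end{defi}

The letters $s,s'$ always denote elements of $P$, and $t,t'$ elements of $L$. Put $J=P\sqcup L$, and let $(e_j)$ be the standard basis of $\Z^J$. Consider the $\Z^J$-graded vector space
$$M=\bigoplus_{s}k\,m_s\ \oplus\ V\ \oplus\bigoplus_{(s,t)\in N}k\,v_{st}\ \oplus\ \bigoplus_tk\,n_t,$$
in which $m_s$, $V$, $v_{st}$ and $n_t$ have weights $-e_s$, $0$, $e_t-e_s$ and $e_t$. Define operators $\delta_j$ of weight $e_j$ by
\begin{align*}
\delta_s(m_s)&=a_s,&\delta_s(v_{st})&=b_t(a_s)\,n_t,\\
\delta_t(m_s)&=v_{st},&\delta_t(v)&=b_t(v)\,n_t\quad(v\in V).
\end{align*}
Here $v_{st}$ is read as $0$ if $(s,t)\notin N$, and the operators vanish on all the other summands. These are the only components that an operator of weight $e_j$ can have. The only possibly non-zero values of a product of two operators are
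$$\delta_t\delta_s(m_s)=b_t(a_s)\,n_t=\delta_s\delta_t(m_s).$$
So the $\delta_j$ commute. We extend them to commuting derivations of $\Sym M$.

\begin{defi}
Let $X=M\oplus\bigoplus_{j\in J}(k\,y_j\oplus k\,z_j)$. The algebra $B(c)$ is generated by $X$, with the relations
$$[y_j,m]=z_j\,\delta_j(m)\qquad(j\in J,\ m\in M),$$
all other pairs of generators commuting.

Let $\Gamma$ be the free abelian group on symbols $\mu$, $\eta_j$, $\zeta_j$ $(j\in J)$, each of total degree $1$. We grade $B(c)$ by
$$\deg y_j=\eta_j,\qquad\deg z_j=\zeta_j,\qquad\deg m=\mu+\sum_j\alpha_j(\eta_j-\zeta_j)$$
for $m\in M$ of weight $\alpha\in\Z^J$.
\end{defi}

The same formulas define a $\Gamma$-graded $R$-algebra $B(\tilde c)$ for every $\tilde c\in\Conf_c(R)$. It is obtained from the commutative polynomial ring on $M$ and the $z_j$ by adjoining variables $y_j$ acting through the commuting derivations $z_j\delta_j$. In particular it is free over $R$, with the ordered monomials as a basis.

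\begin{prop}\label{prop:regular}
The algebra $B(c)$ degenerates to a polynomial ring. Each twist $B(c)^\sigma$ is an iterated Ore extension of $k$ and a quantum polynomial ring in $3+3|J|+|N|$ variables.
\end{prop}

\begin{proof}
For the degeneration, replace $\delta_j$ by $h\delta_j$. For $h\neq0$ this amounts to rescaling the $z_j$.

Adjoin successively the $z_j$, a homogeneous basis of $M$, and the $y_j$. This presents $B(c)^\sigma$ as a graded iterated Ore extension, with variables of degree one and diagonal automorphisms. It is therefore a noetherian domain with the Hilbert series of a polynomial ring. It is Auslander regular \cite{LS}, hence Artin--Schelter regular \cite{Le}. The ordered monomials form a Poincar\'e--Birkhoff--Witt basis, so it is Koszul \cite{Pr}.
\end{proof}

\subsection{Rigidity properties of the module}\label{sec:rigid}

From now on, $c$ is admissible.

\begin{lemma}\label{lem:endo}
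\begin{enumerate}
\item The $m_s$ generate $M$ under the operators $\delta_j$.
\item An endomorphism of weight $-e_j$ commuting with all the $\delta_i$ is zero.
\item An endomorphism of weight $0$ commuting with all the $\delta_i$, except possibly one, is scalar on $V$. If it commutes with all of them, it is scalar on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds because the $a_s$ span $V$ and the $b_t$ are non-zero. It implies (2), since $-e_s-e_j$ is not a weight of $M$.

An endomorphism of weight $0$ has each $m_s$ as an eigenvector. If it commutes with $\delta_s$, then $a_s$ is an eigenvector with the same eigenvalue. In the situation of (3), this applies to four points of which no three are collinear. So the endomorphism is scalar on $V$. The last assertion follows from (1).
\end{proof}

The next lemma will show that the variables in $M$ can only become noncommutative through a twist.

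\begin{lemma}\label{lem:bivector}
For each $j\in J$, let $\xi_j$ be an endomorphism of $M$ of weight $0$ which vanishes on $V$ and commutes with $\delta_i$ for all $i\neq j$. Let $\pi\colon M\times M\to\Sym^2M$ be an alternating bilinear map of weight $0$. Suppose that, for all $j$, $m$ and $m'$,
\begin{equation}\label{eq:E}
\delta_j\pi(m,m')-\pi(\delta_jm,m')-\pi(m,\delta_jm')=\xi_j(m)\,\delta_j(m')-\delta_j(m)\,\xi_j(m').
\end{equation}
Then $\pi=0$ and all the $\xi_j$ vanish.
\end{lemma}

\begin{proof}
The commutation conditions determine each $\xi_j$ up to a scalar $\theta_j$. Namely, $\xi_s$ is multiplication by $\theta_s$ on $m_s$ and the $v_{st}$, and $\xi_t$ is multiplication by $\theta_t$ on $n_t$ and the $v_{st}$. Both vanish on the other summands.

We refer to \eqref{eq:E} as equation $(j;m,m')$, and we let $v,v'$ denote elements of $V$. All the weights of $M$ have non-positive coordinates along $P$ and non-negative coordinates along $L$. So there is no cancellation when two of them are added, and the monomials of a given weight in $\Sym^2M$ are easily listed.

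\emph{Step 1: $\pi$ vanishes on $V\oplus\bigoplus_sk\,m_s$.} For weight reasons, $\pi(V,V)\subset\Sym^2V$ and $\pi(m_s,V)\subset m_sV$. Equation $(s;m_s,v)$ reads
\begin{equation}\label{eq:step1}
\pi(a_s,v)=\delta_s\pi(m_s,v),
\end{equation}
so $a_s$ divides $\pi(a_s,v)$. Take points $a_1,\dots,a_4$ of the configuration, no three collinear. For $i,j\leq3$, we get $\pi(a_i,a_j)=c_{ij}a_ia_j$. Write $a_4=\sum_{i\leq3}\alpha_ia_i$, with all $\alpha_i\neq0$. Then $a_4$ divides
$$\pi(a_4,a_1)=a_1(\alpha_2c_{21}a_2+\alpha_3c_{31}a_3).$$
Thus $c_{21}=c_{31}=0$, and likewise $c_{32}=0$. So $\pi(V,V)=0$. As $\delta_s$ is injective on $m_sV$, \eqref{eq:step1} gives $\pi(m_s,V)=0$.

For $s\neq s'$, the element $\pi(m_s,m_{s'})$ is a multiple of $m_sm_{s'}$. By $(s';m_s,m_{s'})$ it is killed by $\delta_{s'}$, so it is zero.

\emph{Step 2: $\pi(n_t,V)=0$ and $\xi_t=0$.} We have $\pi(n_t,V)\subset n_tV$. Equation $(t;v,v')$ shows that $\pi(n_t,-)$ vanishes on $\ker b_t$. Hence
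$$\pi(n_t,v)=b_t(v)\,n_tw_t$$
for some $w_t\in V$. For $t'\neq t$, choose $v$ with $b_t(v)=1$ and $b_{t'}(v)=0$. Equation $(t';n_t,v)$ gives $b_{t'}(w_t)=0$. These forms $b_{t'}$ span $V^*$, so $w_t=0$. Now $(t;n_t,v)$ reads $0=\theta_t\,b_t(v)\,n_t^2$, and therefore $\theta_t=0$.

\emph{Step 3: $\pi(m_s,n_t)=0$, $\pi(v_{st},V)=0$, and $\pi(v_{st},m_{s'})=0$ for $s'\neq s$.} Equation $(t;m_s,v)$ reads
\begin{equation}\label{eq:step3}
\pi(v_{st},v)=-b_t(v)\,\pi(m_s,n_t).
\end{equation}
This settles the case $(s,t)\notin N$. Suppose $(s,t)\in N$. For weight reasons we can write
$$\pi(m_s,n_t)=\alpha\,m_sn_t+v_{st}w,\qquad\pi(v_{st},m_{s'})=\beta\,v_{st}m_{s'}+\beta'v_{s't}m_s,$$
with $w\in V$ and with scalars $\beta,\beta'$ depending on $s'$. Equation $(s;m_s,n_t)$ gives
$$\alpha a_s+b_t(a_s)\,w=0,$$
so $w\in k\,a_s$. Equation $(s';v_{st},m_{s'})$, combined with \eqref{eq:step3}, gives
$$\beta\,v_{st}a_{s'}+\beta'\,b_t(a_{s'})\,m_sn_t=-b_t(a_{s'})\,(\alpha\,m_sn_t+v_{st}w).$$
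Since $a_s$ and $a_{s'}$ are independent, we get $\beta=0$ and $b_t(a_{s'})w=0$. By admissibility, some $s'\neq s$ satisfies $b_t(a_{s'})\neq0$. So $w=0$ and $\alpha=0$. Then $\beta'b_t(a_{s'})=0$ for every $s'\neq s$, which means that $\beta'v_{s't}=0$. Together with \eqref{eq:step3}, this proves the three assertions.

\emph{Step 4: conclusion.} Let $(s,t)\in N$. The element $\pi(m_s,v_{st})$ is a multiple of $m_sv_{st}$. By $(t;m_s,v_{st})$ it is killed by $\delta_t$, so it is zero. We have now shown that $\pi(m_s,M)=0$ for all $s$.

Equation $(s;m_s,v_{st})$ reduces to
$$0=\theta_s\bigl(b_t(a_s)\,m_sn_t-a_sv_{st}\bigr).$$
Every point lies outside some line of $c$, so $\theta_s=0$. Thus all the $\xi_j$ vanish. By \eqref{eq:E}, the subspace $\{m:\pi(m,M)=0\}$ is then stable under the $\delta_j$. It contains the $m_s$, so it is all of $M$.
\end{proof}

\subsection{Homogeneous deformations}

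\begin{prop}\label{prop:homog}
Let $c$ be admissible, let $R\to R'=R/I$ be a small extension, and let $c'\in\Conf_c(R')$. Let $B_R\in\Def^\Gamma_{B(c)}(R)$ reduce to $B(c')$. Then there are a lift $\tilde c\in\Conf_c(R)$ of $c'$, a bimultiplicative map $\tau\colon\Gamma\times\Gamma\to1+I$, and a homogeneous $g\in1+I\otimes\End(X)$, such that $g$ carries the relations of $B(\tilde c)^\tau$ to those of $B_R$.
\end{prop}

\begin{proof}
Write $B=B(c)$. We are free to replace $B_R$ by its twist by $1+\omega$, for any biadditive map $\omega\colon\Gamma\times\Gamma\to I$. The parts of $B_R$ of degree at most $3$ are free. So terms with coefficients in $I$ can be computed and compared in $I\otimes B$.

\emph{Step 1: the shape of the relations.} Let $u,u'$ be two of the variables $y_j,z_j$. By homogeneity, $[u,u']\in I\,uu'$. The twist by $1+\omega$ adds $\omega(\deg u,\deg u')-\omega(\deg u',\deg u)$ to the coefficient. Since the $\eta_j,\zeta_j$ are part of a basis of $\Gamma$, we may assume that all the $y_j,z_j$ commute with each other in $B_R$.

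If $um$ and $u'm'$ have the same degree, with $m,m'\in M$, then $\deg u-\deg u'$ is a combination of the $\eta_j-\zeta_j$. So either $u=u'$, or $\{u,u'\}=\{y_j,z_j\}$ for some $j$. The remaining relations of $B_R$ therefore have the form
\begin{align*}
[y_j,m]&=z_j\,\tilde\delta_j(m)+y_j\,\xi_j(m),\\
[z_j,m]&=z_j\,\chi_j(m)+y_j\,\nu_j(m),\\
[m,m']&=\pi(m,m').
\end{align*}
Here $\tilde\delta_j\in\End(M_R)$ has weight $e_j$ and lifts the operator defined by $c'$. The elements $\xi_j,\chi_j,\nu_j\in I\otimes\End(M)$ have weights $0$, $0$, $-e_j$. The map $\pi$ is alternating, of weight $0$, with values in $I\otimes\Sym^2M$. We apply the lemmas of Section~\ref{sec:rigid} to these maps coordinate by coordinate, in a basis of $I$.

\emph{Step 2: two Jacobi identities.} Expanding $[y_i,[z_j,m]]=[z_j,[y_i,m]]$ gives
$$z_iz_j\,[\delta_i,\chi_j](m)+y_jz_i\,[\delta_i,\nu_j](m)=0.$$
So $\chi_j$ and $\nu_j$ commute with all the $\delta_i$. By Lemma~\ref{lem:endo}, $\nu_j=0$ and $\chi_j$ is a scalar.

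For $i\neq j$, expanding $[y_i,[y_j,m]]=[y_j,[y_i,m]]$ gives
$$z_iz_j\,[\tilde\delta_i,\tilde\delta_j](m)+y_iz_j\,[\xi_i,\delta_j](m)+y_jz_i\,[\delta_i,\xi_j](m)=0.$$
The three terms vanish separately. So the $\tilde\delta_j$ commute, and $\xi_j$ commutes with $\delta_i$ for $i\neq j$. By Lemma~\ref{lem:endo}, $\xi_j$ is scalar on $V$.

Twist again, with $\omega$ vanishing on all pairs of basis elements other than $(\eta_j,\mu)$ and $(\zeta_j,\mu)$. The $y_j,z_j$ still commute, so all the above applies to the new algebra. The twist adds the arbitrary scalars $\omega(\eta_j,\mu)$ and $\omega(\zeta_j,\mu)$ to $\xi_j$ and $\chi_j$. We may thus assume that $\xi_j(V)=0$ and $\chi_j=0$. In particular, the $z_j$ are central.

\emph{Step 3: a third Jacobi identity.} Expanding
$$[y_j,[m,m']]=[[y_j,m],m']+[m,[y_j,m']]$$
gives equation \eqref{eq:E} multiplied by $z_j$. By Lemma~\ref{lem:bivector}, $\pi=0$ and $\xi_j=0$.

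\emph{Step 4: recovering the configuration.} Define $\tilde a_s$ and $\tilde b_t$ by $\tilde\delta_s(m_s)=\tilde a_s$ and $\tilde\delta_t(v)=\tilde b_t(v)n_t$. For $(s,t)\in N$, rescale $v_{st}$ by an element of $1+I$ so that $\tilde\delta_t(m_s)=v_{st}$. For all $s,t$ we have
$$\tilde b_t(\tilde a_s)\,n_t=\tilde\delta_t\tilde\delta_s(m_s)=\tilde\delta_s\tilde\delta_t(m_s).$$
If $(s,t)\notin N$, then $e_t-e_s$ is not a weight of $M$, so $\tilde b_t(\tilde a_s)=0$. If $(s,t)\in N$, we get $\tilde\delta_s(v_{st})=\tilde b_t(\tilde a_s)n_t$. Hence $\tilde c=(\tilde a_s,\tilde b_t)$ belongs to $\Conf_c(R)$, it lifts $c'$, and the relations are those of $B(\tilde c)$.
\end{proof}

\section{Deformations of Artin--Schelter regular algebras}\label{sec:final}

\subsection{Comparison with deformations of configurations}

Let $c$ be an admissible configuration. By Propositions~\ref{prop:twist} and~\ref{prop:regular}, we can choose $\sigma$ such that the quantum polynomial ring $A=B(c)^\sigma$ satisfies
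$$H^2(A)_\gamma=0\qquad\text{for all }\gamma\neq0\text{ with }|\gamma|\leq0.$$
Let $\Tw_\sigma(R)$ be the set of bimultiplicative maps $\Gamma\times\Gamma\to R^\times$ lifting $\sigma$. Both $\Tw_\sigma$ and $\widehat\GL$ are pro-represented by power series rings over $\Lambda$.

\begin{thm}\label{thm:smooth}
The map
$$\Phi\colon\widehat\GL\times\Conf_c\times\Tw_\sigma\longrightarrow\Def_A,$$
which sends $(g,\tilde c,\tau)$ to the image under $g$ of the relations of $B(\tilde c)^\tau$, is unobstructed.
\end{thm}

\begin{proof}
Let $R\to R'=R/I$ be a small extension, and let $E_R\in\Def_A(R)$ lift $\Phi(g',c',\tau')$. Applying the inverse of a lift of $g'$, we may assume that $g'=1$. By Proposition~\ref{prop:grading}, after a change of variables congruent to the identity modulo $I$, we may assume that $E_R$ is homogeneous.

Choose a lift $\tau_0\in\Tw_\sigma(R)$ of $\tau'$. The twist of $A_R$ by $\tau_0^{-1}$ is a homogeneous deformation of $B(c)$ which reduces to $B(c')$. Let $\tilde c$, $\tau$ and $g$ be given by Proposition~\ref{prop:homog}. As $g$ is homogeneous, it commutes with twisting. Hence $E_R=\Phi(g,\tilde c,\tau\tau_0)$, and this triple lifts $(1,c',\tau')$.
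\end{proof}

\begin{ex}\label{ex:fano}
Let $k$ have characteristic $2$. Let $c$ consist of the seven points and seven lines of $\mathbb P^2(\F_2)$, together with one general point. It is admissible, with $|J|=15$ and $|N|=35$. So $A$ has $83$ variables.

In any lift of $c$, four of the rational points can be normalized to $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(1,1,1)$. The other three are then $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$, up to units. They must be collinear, which forces $2=0$. By Proposition~\ref{prop:ungraded} and Theorem~\ref{thm:smooth}, $A$ has no flat lift to a test ring in which $2\neq0$.
\end{ex}

\subsection{Murphy's law}

An \emph{incidence scheme} is a locally closed subscheme of $(\mathbb P^2_\Z)^P\times(\mathbb P^{2\,\vee}_\Z)^L$ parametrizing distinct points and distinct lines, where four given points form the standard projective frame, and where each point is required either to lie or not to lie on each line. We use the scheme-theoretic form of Mn\"ev's theorem.

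\begin{thm}[\cite{Mn,La,LV}]\label{thm:mnev}
For every scheme $Y$ of finite type over $\Z$ and every point of $Y$, there is a smooth morphism from an open subscheme of an incidence scheme to $Y$ whose image contains that point.
\end{thm}

\begin{thm}\label{thm:final}
Let $Y$ be a scheme of finite type over $\Z$ and let $y\in Y(k)$. There is an admissible configuration $c$ such that, for general $\sigma$, the algebra $A=B(c)^\sigma$ has properties (1) and (2) of the Main Theorem.
\end{thm}

\begin{proof}
Since $k$ is algebraically closed, Theorem~\ref{thm:mnev} provides a $k$-point of an incidence scheme whose completed local ring over $\Lambda$ is a power series ring over $\widehat\OO_{Y,y}$. Let the frame vary, choose vectors representing the points and lines, and add five general points and four general lines. Each of these operations only adds smooth parameters. We obtain an admissible configuration $c$ such that $\Conf_c$ is pro-represented by a power series ring over $\widehat\OO_{Y,y}$.

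The ring which pro-represents the source of $\Phi$ is then also a power series ring over $\widehat\OO_{Y,y}$. By Theorem~\ref{thm:smooth} and \cite[Proposition~2.5]{Sc}, it is a power series ring over $\OO_A$. This proves (1).

If $y$ lifts to $Y(R)$, then there is some $\tilde c\in\Conf_c(R)$. For any $\tau\in\Tw_\sigma(R)$, the algebra $B(\tilde c)^\tau$ is a flat graded lift of $A$. So (i) implies (ii), which trivially implies (iii). If (iii) holds, then $\Def_A(R)\neq\emptyset$ by Proposition~\ref{prop:ungraded}. By (1), there is then a local $\Lambda$-homomorphism $\widehat\OO_{Y,y}\to R$, which is (i).
\end{proof}

\begin{proof}[Proof of the Corollary]
For (1), take $Y=\Spec\Z/p^m$. Then $A$ lifts to $W_m(k)$. If it lifts to a noetherian local ring $R$ with residue field $k$, it lifts to each of the test rings $R/\m^r$. Hence $p^m\in\bigcap_r\m^r=0$.

For (2), take $Y=\Spec\Z[t]/(t^2-p)$. It has no point over $W_2(k)$, but it has one over $W(k)[\sqrt p]$. As this ring is complete, $c$ and $\sigma$ lift to it, and $B(\tilde c)^\tau$ is the required lift.

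For (3), take $Y=\Spec\Z[t]/(t^2)$ and use part (1) of the Main Theorem.
\end{proof}

\begin{rk}
Over $k=\overline\F_p$, the algebras $A$ are finite modules over their centres. Indeed $\delta_j^2=0$ on $M$, so the derivation $\delta_j^p$ vanishes, and the $p$-th power of each generator is central in $B(c)$. Moreover $\sigma$ has finite order $r$, so the $pr$-th power of each generator is central in $A$. Non-liftability thus already occurs among regular algebras satisfying a polynomial identity.
\end{rk}

\end{document}
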